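\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\m}{\mathfrak m}
\newcommand{\s}{\mathfrak s}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\spl}{\mathfrak{sp}}
\newcommand{\Sp}{\mathit{Sp}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}

\title{A Short Classification of the Maximal Subgroups\\ of Compact Lie Groups}
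\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Antoneli, Forger and Gaviria divided the maximal subgroups of a Lie group into
three types, reduced the compact case to simple groups, and listed the
non-simple maximal subgroups of positive dimension in the classical groups.
We give short proofs of these results from one observation: anything normalized
by a maximal subgroup $M$ of $G$ has normalizer $M$ or $G$. The first part
treats the three types and the reduction, and the second part treats the
classical groups. Two clauses of the original theorem on the three types, and
two families in the original tables, are false as printed. We give
counterexamples and prove the corrected statements.
\end{abstract}

\section{Introduction}

This paper concerns the maximal closed subgroups of a Lie group $G$, where
neither the group nor the subgroup is required to be connected. The problem
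descends from Lie's problem on primitive actions. Its infinitesimal form was
solved by Dynkin \cite{Dy} and others, and the primitive subalgebras of the
complex simple Lie algebras were determined by Golubitsky \cite{Go}, Chekalov
\cite{Ch} and Komrakov \cite{Ko}, among others.

The closest work to ours is that of Antoneli, Forger and Gaviria \cite{AFG}.
Their main theorem, in Section~3 of that paper, says that a maximal subgroup is
of \emph{trivial}, \emph{normal} or \emph{normalizer} type. They then reduce
the last two types to simple groups and tabulate the result for $SU(n)$,
$SO(n)$ and $\Sp(n)$.

Our purpose is to prove these results briefly. The argument of \cite{AFG}
works with subgroups of the one-component $G_0$ whose conjugacy class is
invariant under $\Gamma=G/G_0$. We work with subgroups normalized by the
maximal subgroup $M$ itself. This removes the need to extend subgroups from
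$G_0$ to $G$, to prove that normal analytic subgroups are closed, and to put
$\Gamma$ in normal form inside a wreath product. It also lets one argument
replace the four reduction theorems of \cite{AFG}. For the classical groups,
associative algebras replace the computations with partial traces and Dynkin
diagrams, and one commutator identity shows that the tensor product subgroups
are maximal. No result of \cite{AFG} and no classification of subalgebras is
used.

The main theorem of \cite{AFG} cannot be proved literally. It asserts that
$M\cap G_0$ is maximal among the $\Gamma$-invariant subgroups of $G_0$, and
this fails already for $G=O(6)$. One must read ``normalized by $M$'' for
``$\Gamma$-invariant''. It also omits an exceptional case, which occurs only
for infinite $\Gamma$. With these two repairs we prove the whole theorem, for
arbitrary Lie groups.

Several ideas are borrowed. The three types come from \cite{AFG}, and the link
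between maximal subgroups and primitive subalgebras goes back to \cite{Go}.
The reduction follows the pattern of Aschbacher and Scott \cite{AS} and
Kov\'acs \cite{Kov} for finite groups, and Lemma~\ref{lem:diag} is the Lie form
of Scott's lemma \cite{Sc}. The division of subgroups of classical groups into
sums and tensor products is that of \cite{Dy,As,LS}; see also \cite{GLM}. The
technique of shortening and lengthening tensors by commutators is used for
local unitary groups in \cite{BDNB,BBN}.

The first part of the paper consists of Sections 2--4. Section~2 fixes the
terminology, Section~3 proves the theorem on the three types, and Section~4
gives the reduction to simple groups. The second part, Section~5, determines
the tables for the classical groups. Like \cite{AFG}, we leave aside the finite
maximal subgroups of simple groups, the exceptional groups and triality, and we
refer to \cite{Dy,Ch,Ko} for the list of simple irreducible subalgebras that
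are not primitive.

\section{Setup and basic definitions}

Throughout, $G$ is a Lie group with one-component $G_0$, component group
$\Gamma$ and Lie algebra $\g$. \emph{Subgroups of Lie groups are always
closed}, and a maximal subgroup is one that is maximal among the proper
subgroups. For a subgroup $H$ we write $H_0$ for its one-component, $\h$ for
its Lie algebra, and $H_1=H\cap G_0$.

\begin{definition}
A subgroup $H$ of $G$ is \emph{full} if $HG_0=G$. A subgroup or subalgebra $X$
is \emph{$H$-stable} if $H\subset N_G(X)$. A subgroup of $G_0$ or a subalgebra
of $\g$ is \emph{$\Gamma$-invariant} if its normalizer in $G$ is full, that is,
if $\Gamma$ fixes its $G_0$-conjugacy class.
\end{definition}

\begin{definition}
A connected Lie group on which $\Gamma$ acts by automorphisms is
\emph{$\Gamma$-irrational} if it is a vector group $\R^n$, the action is
irreducible, and no lattice is preserved.
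\end{definition}

Normalizers of subgroups and of subalgebras are closed. Hence:
\begin{equation}\label{eq:N}
 \text{if $M$ is maximal and $X$ is $M$-stable, then $N_G(X)=M$ or $N_G(X)=G$.}
\end{equation}

\begin{lemma}\label{lem:full}
A full proper subgroup $M$ is maximal if and only if $M_1$ is maximal among the
proper $M$-stable subgroups of $G_0$.
\end{lemma}

\begin{proof}
If $H\supset M$, then $H_1$ is $M$-stable and $H=H_1M$. Conversely, let $K$ be
$M$-stable with $M_1\subset K\subset G_0$. For $m\in M$, the group $KM$ meets
the component $G_0m$ in $Km$. So $KM$ is closed and $(KM)_1=K$. Thus
$H\mapsto H_1$ and $K\mapsto KM$ are inverse bijections preserving inclusion.
\end{proof}

\section{Three types of maximal subgroups}

The only step that is not formal is the description of the exceptional case.

\begin{lemma}\label{lem:irr}
Let $\Gamma$ act by automorphisms on a connected Lie group $L\ne1$, with no
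stable subgroups other than $1$ and $L$. Then either $L$ is
$\Gamma$-irrational, or $L$ is centerfree semisimple and $\Gamma$ is infinite.
\end{lemma}

\begin{proof}
If $L$ is not semisimple, let $\mathfrak a$ be the last non-zero term in the
derived series of the radical of its Lie algebra. The closure of
$\exp\mathfrak a$ is stable, so $L$ is abelian, say
$L=\mathbb T^p\times\R^q$. The solutions of $x^2=1$ form a finite stable
subgroup, so $p=0$. Hence $L$ is $\Gamma$-irrational.

If $L$ is semisimple, its center is stable and therefore trivial. Suppose that
$\Gamma$ is finite. Let $S$ be a simple factor of $L$, and let
$F\subset\Aut(S)$ be the group induced by its stabilizer in $\Gamma$. Then $S$
has no $F$-stable subgroup other than $1$ and $S$, since the product of the
$\Gamma$-translates of such a subgroup would be stable. By Cartan's fixed point
theorem $F$ preserves a maximal compact subgroup of $S$, which is non-trivial.
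So $S$ is compact. The finite subgroup $F\cap\Inn(S)$ of $\Inn(S)=S$ is stable,
hence trivial, and $F$ embeds in $\Out(S)$, a subgroup of the symmetric group
$S_3$.

Clearly $F\ne1$, so $F$ has a normal subgroup $\langle\sigma\rangle$ of order
$2$ or $3$. The fixed group of $\sigma$ is $F$-stable and proper, hence
trivial. If $\sigma$ has order $2$, it acts on $\s$ as $-1$, and $\s$ is
abelian. If it has order $3$, then $\s^\C$ is the sum of two eigenspaces $u,v$
with $[u,v]=0$, $[u,u]\subset v$ and $[v,v]\subset u$, so that $[\s,\s]$ is
central. Both conclusions are absurd.
\end{proof}

\begin{theorem}\label{thm:types}
A maximal subgroup $M$ of a Lie group $G$ is of exactly one of the following
types.
\begin{enumerate}
\item \textbf{Trivial type:} $M$ is the inverse image of a maximal subgroup of
$\Gamma$.
\item \textbf{Normal type:} $M$ is full, $M_0$ is a proper subgroup of $G_0$
that is normal in $G$, and the discrete group $M_1/M_0$ is maximal among the
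proper $M$-stable subgroups of $G_0/M_0$.
\item \textbf{Normalizer type:} $M$ is full, $M_0$ is not normal in $G_0$,
$M=N_G(M_0)$ and $M_1=N_{G_0}(M_0)$.
\end{enumerate}
In the last two types $M/M_1\cong\Gamma$, the groups $M_0$ and $M_1$ are
$\Gamma$-invariant, and $M_1$ is maximal among the proper $M$-stable subgroups
of $G_0$. Moreover, one of the following holds.
\begin{enumerate}
\item[(a)] $M=N_G(M_1)$. Then $M_1$ is self-normalizing in $G_0$, contains the
center $Z(G_0)$, and differs from $M_0$ in the normal type.
\item[(b)] $M_1$ is normal in $G$ and $M$ is of normal type. Then either
$M_1=M_0$ and $G_0/M_0$ is $\Gamma$-irrational, or $G_0/M_1$ is centerfree
semisimple and $\Gamma$ is infinite. This case does not occur for compact $G$.
\end{enumerate}
Conversely, the subgroups in 1 are maximal. So is every full subgroup $M$ for
which $M_1$ is maximal among the proper $M$-stable subgroups of $G_0$, and in
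particular every full subgroup for which $M_1$ is maximal among the proper
$\Gamma$-invariant ones.
\end{theorem}

\begin{proof}
The group $MG_0$ is open, hence closed, so it is $M$ or $G$. The first case is
the trivial type, for which the converse is clear. In the second case $M$ is
full, and Lemma~\ref{lem:full} gives the maximality of $M_1$ and the remaining
converses, because $M$-stable subgroups are $\Gamma$-invariant.

Applying \eqref{eq:N} to $M_0$ gives the alternatives 2 and 3. Applying it to
$M_1$ gives (a) and (b). In (b), the group $M/M_1\cong\Gamma$ acts on
$L=G_0/M_1$ with no stable subgroups other than $1$ and $L$, so
Lemma~\ref{lem:irr} applies. If $L\cong\R^n$, the covering $G_0/M_0\to L$ is
trivial, and so $M_1=M_0$.
\end{proof}

\begin{remark}
In \cite{AFG} the direct statement has ``$\Gamma$-invariant'' where we have
``$M$-stable'', and the semisimple alternative in (b) is absent. The two
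wordings agree in case (a) when $G$ acts on $G_0$ by inner automorphisms, for
instance when $G$ is connected. Indeed, then $M=M_1Z_G(G_0)$, so every subgroup
between $M_1$ and $G_0$ is $M$-stable. The following examples, which are not
used later, show that both changes are necessary.
\end{remark}

\begin{example}\label{ex:dense}
Let $\Gamma$ be a countable dense subset of $SO(3)$ that forms a group, and
give it the discrete topology. Put $G=SO(3)\times\Gamma$ and
$M=\{(\gamma,\gamma)\}$. An $M$-stable subgroup of $SO(3)$ has dense normalizer
and is therefore $1$ or $SO(3)$. So $M$ is maximal by Lemma~\ref{lem:full}. Yet
$M_1=1$ is neither self-normalizing nor maximal $\Gamma$-invariant, and
$G_0/M_0$ is not $\Gamma$-irrational.
\end{example}

\begin{example}
By its character table \cite{ATL}, $PGL_2(7)$ has a real representation of
degree $6$ in which the elements of order $8$ have determinant $-1$. On
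$L=PSL_2(7)$ it is the absolutely irreducible representation obtained from
$L\subset A_7\subset SO(6)$, and $\so(6)$ is the sum of irreducible $L$-modules
of dimensions $7$ and $8$. Let $G=O(6)$ and $M=\{\pm1\}\times PGL_2(7)$. Then
$M_1=\{\pm1\}\times L$ lies properly in $\{\pm1\}\times A_7$. The latter is
$\Gamma$-invariant, being normalized by a transposition, whose determinant is
$-1$.

Nevertheless $M$ is maximal. Let $K\supset M_1$ be a proper $M$-stable subgroup
of $SO(6)$. If its Lie algebra is non-zero, it is irreducible under $L$ and of
dimension $7$ or $8$. It is then $\su(3)$, acting on $\R^6=\C^3$. The perfect
group $L$ would commute with the complex structure, contrary to absolute
irreducibility. So $K/\{\pm1\}$ is a finite subgroup of
$SO(6)/\{\pm1\}=PSU(4)$. It is primitive, because $L$ is irreducible and has no
proper subgroup of index at most $4$. By Blichfeldt's list (\cite{Bl}; see
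\cite[Appendix~A]{CS}), a finite primitive subgroup of $PGL_4(\C)$ of order
divisible by $7$ is isomorphic to $L$ or $A_7$. Now $PGL_2(7)$ acts faithfully
on $K/\{\pm1\}$, while $\Aut(A_7)=S_7$ has no element of order $8$. Hence
$K=M_1$.

In finite group theory this is one of Wilson's two kinds of novelty \cite{Wi},
and the finite analogue of this example appears in \cite{BHR}.
\end{example}

\section{Quasiprimitive subalgebras and reduction to simple groups}

From now on $\g$ is reductive.

\begin{definition}
A proper $\Gamma$-invariant subalgebra $\m$ is \emph{$\Gamma$-quasiprimitive}
if it is maximal among the proper $N_G(\m)$-stable subalgebras of $\g$. When
$\g$ is simple we also say \emph{$\Gamma$-primitive}.
\end{definition}

\begin{theorem}\label{thm:prim}
The maximal subgroups of normalizer type are exactly the normalizers $N_G(\m)$
of the self-normalizing $\Gamma$-quasiprimitive subalgebras $\m$.
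\end{theorem}

\begin{proof}
If $M$ is of normalizer type, then $M=N_G(\m)$, so $\m$ is self-normalizing.
Let $\h\supsetneq\m$ be an $M$-stable subalgebra. Then $N_G(\h)\ne M$, so $\h$
is an ideal by \eqref{eq:N}. A complementary ideal centralizes $\m$, hence lies
in $\m\subset\h$, hence is zero. Thus $\h=\g$.

Conversely, let $\m$ be as stated. Then $M=N_G(\m)$ is full and has Lie algebra
$\m$, which is not an ideal. A subgroup $H\supset M$ has Lie algebra $\m$ or
$\g$. In the first case $H\subset N_G(\m)=M$, and in the second $H=G$.
\end{proof}

Call a maximal subgroup $M$ \emph{regular} if it is full, $M_1$ is not normal
in $G$, and $M_1/M_0$ is finite. By Theorem~\ref{thm:types}, \emph{every
maximal subgroup of a compact Lie group is regular or of trivial type}. In the
non-compact case the conditions exclude, for instance, Example~\ref{ex:dense}
and irreducible lattices.

A regular $M$ contains $Z(G_0)$. Dividing by this group, we may assume that
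\[
 G_0=\prod_{i\in I}S_i
\]
with $S_i$ centerfree and simple. The group $\Gamma$ acts on $I$. For a
partition $P$ of $I$, a \emph{$P$-diagonal} is a subgroup $\prod_{J\in P}D_J$,
where $D_J\subset\prod_{j\in J}S_j$ projects isomorphically onto $S_j$ for each
$j\in J$.

\begin{lemma}\label{lem:diag}
Let $K$ be a subgroup of $G_0$ whose Lie algebra projects onto every $\s_i$.
Then $K$ is self-normalizing in $G_0$ and is a $P$-diagonal for a unique $P$.
The subgroups of $G_0$ containing $K$ correspond bijectively to the refinements
$Q$ of $P$. The one belonging to $Q$ is the product of the projections of $K$
to the blocks of $Q$.
\end{lemma}

\begin{proof}
The radical of $\mathfrak k$ projects to zero in each $\s_i$, so $\mathfrak k$
is semisimple. The projection to $\s_i$ maps one simple ideal of $\mathfrak k$
isomorphically and kills the others. Grouping the indices according to this
ideal gives a partition $P$, and $K_0$ is a $P$-diagonal because the $S_i$ are
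centerfree. An element $(x_j)$ normalizing $\{(s,\dots,s)\}$ has all
$x_i^{-1}x_j$ central, hence trivial. So $K_0$ is self-normalizing and $K=K_0$.

Two distinct indices $i,j$ lie in the same block exactly when $K$ does not
project onto $S_i\times S_j$. So $P$ is unique, and any $K'\supset K$ is a
$Q$-diagonal for a refinement $Q$ of $P$. On each block of $Q$ the projections
of $K$ and $K'$ are diagonals, one inside the other, and so they agree.
\end{proof}

For $k\in I$, let $A_k\subset\Aut(S_k)$ be the group induced by $N_G(S_k)$. It
has one-component $S_k$ and finite component group $\Sigma_k\subset\Out(S_k)$.

\begin{theorem}\label{thm:red}
The regular maximal subgroups of $G$ are exactly the normalizers $M=N_G(K)$ of
the following subgroups $K$, and for these $M_1=K$.
\begin{enumerate}
\item \textbf{Simple type.} Take an orbit $\Omega=\Gamma k$, a regular maximal
subgroup $B$ of $A_k$, and elements $t_i\in G$ with $t_iS_kt_i^{-1}=S_i$ for
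$i\in\Omega$ and $t_k=1$. With $R=B\cap S_k$, put
\[
 K=\prod_{i\in\Omega}t_iRt_i^{-1}\times\prod_{i\notin\Omega}S_i .
\]
\item \textbf{Diagonal type.} $K$ is a $\Gamma$-invariant $P$-diagonal, where
$P$ is minimal among the $\Gamma$-invariant partitions other than the partition
into points.
\end{enumerate}
In 2, the blocks with more than one element either form a minimal system of
imprimitivity on one orbit (possibly a single block), or are the pairs
$\{i,f(i)\}$ for an equivariant bijection $f$ between two orbits. The subgroup
$M$ is of normal type exactly when it is of simple type with $B$ finite.
\end{theorem}

\begin{proof}
Let $M$ be regular, so that $M=N_G(M_1)$. Let $R_i$ be the closure of the
projection of $M_1$ to $S_i$. The group $\prod R_i$ is $M$-stable, so it is
$G_0$ or $M_1$.

Suppose that $\prod R_i=G_0$. The projection of $\m$ to $\s_i$ is then an
ideal, and it is non-zero because $M_1/M_0$ is finite. So $M_1$ is a
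$P$-diagonal. By Lemma~\ref{lem:diag}, the $M$-stable subgroups of $G_0$
containing a $P$-diagonal $M_1$ correspond to the $\Gamma$-invariant
refinements of $P$. Lemma~\ref{lem:full} now shows that $P$ is minimal. It also
proves the converse for 2, since for $K$ as in 2 the group $N_G(K)$ is full and
meets $G_0$ in $K$.

Suppose that $\prod R_i=M_1$. Choose $k$ with $R=R_k\ne S_k$ and put
$\Omega=\Gamma k$. Replacing $R_i$ by $S_i$ outside $\Omega$ gives a proper
$M$-stable group, so $R_i=S_i$ there. Choosing the $t_i$ in $M$, we see that
$M_1$ has the form in 1, and $R$ is self-normalizing in $S_k$. Let $B$ be the
group induced on $S_k$ by $N_M(S_k)$. It meets every component of $A_k$ and
normalizes $R$, so $B\cap S_k=R$ and $B$ is closed. If $R'$ is $B$-stable with
$R\subset R'\subset S_k$, then replacing $R$ by $R'$ in the formula for $K$
gives an $M$-stable group. So $R'$ is $R$ or $S_k$, and $B$ is maximal by
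Lemma~\ref{lem:full}. It is clearly regular.

Conversely, let $K$ be as in 1. Then $B=N_{A_k}(R)$, so $R$ and $K$ are
self-normalizing in $S_k$ and $G_0$. If $g\in G$ carries $S_i$ to $S_j$, with
$i,j\in\Omega$, then $t_j^{-1}gt_i$ carries $R$ to an $S_k$-conjugate, because
$A_k=S_kB$. Hence $gKg^{-1}$ is $G_0$-conjugate to $K$. So $M=N_G(K)$ is full
and $M_1=K$. The group induced on $S_k$ by $N_M(S_k)$ lies in $B$, contains $R$
and meets every component of $A_k$, so it equals $B$.

Let $K'$ be $M$-stable with $K\subset K'\subset G_0$. The closure of its
projection to $S_k$ is $B$-stable, so it is $R$ or $S_k$. In the first case
$K'=K$, as $M$ is transitive on $\Omega$. In the second, $K'\cap S_k$ contains
$R\ne1$ and has dense normalizer in $S_k$. So it is $S_k$, and $K'=G_0$. Thus
$M$ is maximal.

Finally, let $P$ be minimal. If some block contains two points of one orbit,
let $U$ be that orbit. Otherwise let $U$ be the union of two orbits that meet a
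common block. Intersecting the blocks with $U$ and splitting the rest of $I$
into points gives a non-trivial invariant refinement, which must be $P$. This
yields the two forms stated. The last assertion is read off from $K_0$.
\end{proof}

\begin{remark}
The two forms of $P$ are the ``diagonal'' and ``$\Sigma$-diagonal'' types of
\cite{AFG}. Minimality refers to refinement, not to the size of the blocks. In
the normal type, Theorem~\ref{thm:red} shows that $\m$ is a maximal
$\Gamma$-invariant ideal containing the center of the original algebra $\g$.

For compact $G$ every full maximal subgroup $B$ of $A_k$ is regular. It is
either finite or, by Theorem~\ref{thm:prim}, the normalizer of a non-zero
$\Sigma_k$-primitive subalgebra of $\s_k$. Apart from the explicit diagonal
subgroups, the classification is thus reduced to the three problems singled out
in \cite{AFG}: the maximal subgroups of $\Gamma$, the finite full maximal
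subgroups of the $A_k$, and the $\Sigma_k$-primitive subalgebras of the $\s_k$.
\end{remark}

\section{The classical groups}

Let $G$ be $SU(n)$ with $n\ge2$, $SO(n)$ with $n\ge5$, or
$\Sp(n)\subset U(n)$ with $n\ge4$ even. Correspondingly let $V$ be $\C^n$,
$\R^n$ or $\mathbb H^{n/2}$, a vector space over $\mathbb F=\C$, $\R$ or
$\mathbb H$, and let $\hat G=U(n)$, $O(n)$ or $\Sp(n)$ be its isometry group.

In Table~\ref{tab}, the groups $H\times H'$ and $H\wr S_l$ are stabilizers of
orthogonal decompositions of $V$. The group $U(p).2$ is the stabilizer of a pair
$\pm J$ of $\mathbb F$-linear isometries with $J^2=-1$. The group $H\otimes H'$
consists of the operators $h\otimes h'$ on $\C^n$, and $H^{\otimes l}.S_l$ also
contains the permutations of the tensor factors.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|l|l|}\hline
$G$ & $N$ & conditions & $M/M_0$\\ \hline\hline
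$SU(n)$ & $U(p)\times U(q)$ & $n=p+q$, $p>q\ge1$ & $1$\\
 & $U(p)\wr S_l$ & $n=pl$, $p\ge1$ & $S_l$\\
 & $U(p)\otimes U(q)$ & $n=pq$, $p>q\ge2$ & $\Z_{\gcd(p,q)}$\\
 & $U(p)^{\otimes l}.S_l$ & $n=p^l$; $p\ge3$ or $p=l=2$ &
   $\Z_{p^{l-1}}\times S_l$ \ $[\Z_{2p}]$\\ \hline
$SO(n)$ & $O(p)\times O(q)$ & $n=p+q$, $p>q\ge1$ & $\Z_2$\\
 & $O(p)\wr S_l$ & $n=pl$, $p\ge2$ &
   $\{(\epsilon,\sigma)\in\Z_2\wr S_l:\prod\epsilon_i=(\sgn\sigma)^p\}$\\
 & $U(p).2$ & $n=2p$ & $\Z_2$ ($p$ even), $1$ ($p$ odd)\\
 & $O(p)\otimes O(q)$ & $n=pq$, $p>q\ge3$ &
   $\Z_2^2$ ($p,q$ even), $1$ (otherwise)\\
 & $\Sp(p)\otimes\Sp(q)$ & $n=pq$, $p>q\ge2$ & $1$\\
 & $O(p)^{\otimes l}.S_l$ & $n=p^l$, $p\ge3$, $p\ne4$ &
   $S_l$ ($p$ odd), $\Z_2\wr S_l$ ($p$ even) \ $[\Z_2^2]$\\
 & $\Sp(p)^{\otimes l}.S_l$ & $n=p^l$, $l$ even & $S_l$ \ $[1]$\\ \hline
$\Sp(n)$ & $\Sp(p)\times\Sp(q)$ & $n=p+q$, $p>q\ge2$ & $1$\\
 & $\Sp(p)\wr S_l$ & $n=pl$ & $S_l$\\
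 & $U(p).2$ & $n=2p$ & $\Z_2$\\
 & $\Sp(p)\otimes O(q)$ & $n=pq$, $q\ge3$, $(p,q)\ne(2,4)$ &
   $\Z_2$ ($q$ even), $1$ ($q$ odd)\\
 & $\Sp(p)^{\otimes l}.S_l$ & $n=p^l$, $l$ odd & $S_l$\\ \hline
\end{tabular}
\caption{Here $l\ge2$. A group in square brackets replaces the entry when $l=2$
and $p\equiv2\pmod4$.}\label{tab}
\end{table}

\begin{theorem}\label{thm:class}
Up to conjugacy in $\hat G$, the non-discrete maximal subgroups of $G$ whose
Lie algebra is not both simple and irreducible on $\C^n$ are the groups
$M=G\cap N$ with $N$ in Table~\ref{tab}. The only exception is
$N=O(p)\otimes O(q)$ with one of $p,q$ equal to $4$ and the other odd, for which
$M$ is not maximal. The component groups are as listed.
\end{theorem}

We prove this in four steps. As $\g$ is simple, Theorem~\ref{thm:prim} says
that a non-discrete maximal subgroup is $M=N_G(\m)$, with $\m$ self-normalizing,
and that
\begin{equation}\label{eq:P}
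 \text{every proper $M$-stable subalgebra containing $\m$ equals $\m$.}
\end{equation}

\subsection{The possible Lie algebras}

Let $C$ be the commutant of $\m$ in $\End_{\mathbb F}(V)$. It is closed under
adjoints and normalized by $M$. Since $\m$ is self-normalizing, each
antihermitean element of $C$ lies in $\m$, up to a scalar if $\mathbb F=\C$, and
so is central in $C$. If $a,b\in C$ are hermitean, then $c=[a,b]$ is
antihermitean and central, so the real trace $\tr c^2=\tr(c[a,b])$ vanishes and
$c=0$. Thus $C$ is commutative, and is a product of copies of $\R$ and $\C$.

Suppose that $C$ is not a field. Its minimal idempotents give an orthogonal
decomposition of $V$ whose summands are permuted by $M$. If $M$ is transitive,
the summands have equal dimension. If not, we merge them into two $M$-stable
summands. In either case \eqref{eq:P} shows that $\m$ is the stabilizer of the
decomposition in $\g$.

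If $C\cong\C$ and $\mathbb F\ne\C$, then $M$ preserves the pair $\pm J$ of
square roots of $-1$ in $C$, and \eqref{eq:P} gives $\m=\mathfrak u(n/2)$.

Otherwise $C$ consists of scalars. Then $\m$ is irreducible on $\C^n$, hence
semisimple, and we assume it is not simple. Write $\C^n=\bigotimes W_i$, with
one factor for each simple ideal $\s_i$. For a set $J$ of indices, the $\s_i$
with $i\in J$ generate the associative algebra
$E_J=\End(\bigotimes_{i\in J}W_i)$, so $M$ permutes these algebras. By Schur's
lemma an invariant bilinear or hermitean form on $\C^n$ is a tensor product of
such forms on the $W_i$. Hence $\g\cap E_J$ is the full algebra $\su$, $\so$ or
$\spl$ of $\bigotimes_{i\in J}W_i$. For any $M$-invariant partition of the
indices into at least two parts $J$, the algebra $\bigoplus_J\g\cap E_J$ is not
simple, hence proper, and so it equals $\m$ by \eqref{eq:P}.

If $M$ is transitive on the indices, take the partition into points. Then $\m$
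is a tensor power of a simple classical algebra. If not, take an orbit and its
complement. Then $\m$ is a tensor product of two classical algebras. In $\so(n)$
the number of symplectic factors is even, and in $\spl(n)$ it is odd. Since
$\so(4)=\spl(2)\otimes\spl(2)$, the products $\spl(2)\otimes\so(4)$ and
$\so(4)\otimes\so(4)$ are tensor powers of $\spl(2)$. Finally, for $l\ge3$ the
algebra $\su(2)^{\otimes l}\subset\su(2^l)$ preserves a bilinear form, unique up
to a scalar, whose algebra violates \eqref{eq:P}. What remains are the Lie
algebras of the groups $G\cap N$ in the table.

\subsection{Normalizers and component groups}

In each row $N=N_{\hat G}(\m)$. For the sums, the summands are inequivalent
irreducible $\m$-modules over $\mathbb F$, so the normalizer permutes them. For
$\mathfrak u(p)$, it preserves the center $\R J$.

For tensor products, it permutes the algebras $\End(W)$ of the displayed
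factors, and only among factors of equal dimension and type. This holds also for
a factor $\so(4)$, since the other factor then has dimension greater than $2$
and is simple. After removing a permutation, a normalizing element induces an
inner automorphism of each $\End(W)$, so it is a tensor product of unitary
operators normalizing the factors. These preserve the bilinear forms, if any, up
to scalars, and rescaling them shows that the element lies in $N$.

For $\hat G=O(n)$ or $\Sp(n)$, the group $M/M_0$ is the kernel of $\det$ on
$N/N_0$, and the last column follows from these values:
\begin{itemize}
\item a reflection in one summand has determinant $-1$;
\item the exchange of two real summands, and complex conjugation on
$\R^{2p}=\C^p$, have determinant $(-1)^p$;
\item a reflection in a tensor factor of dimension $p$ has determinant
$(-1)^{n/p}$;
\item the exchange of two tensor factors has determinant
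$(-1)^{p^{l-1}(p-1)/2}$.
\end{itemize}
For sums in $SU(n)$, the group $G\cap N_0$ is connected and $G$ meets every
component of $N$. For tensor products in $SU(n)$ we have $N_0=U(1)M_0$, and the
scalars in $M_0$ form a cyclic group of order $\operatorname{lcm}(p,q)$ or $p$.
This gives $\Z_{\gcd(p,q)}$ in the first case, and
$\{(z,\sigma)\in U(1)\times S_l:z^{p^{l-1}}=\det\sigma\}$ in the second, which
is the group listed.

In the exceptional case of the theorem, with $r$ the odd dimension, $M$ is
connected and lies properly in $\Sp(2)\otimes\Sp(2r)$. So it is not maximal. In
all other cases, by Theorem~\ref{thm:prim}, it remains to verify \eqref{eq:P}.

\subsection{Maximality of the reducible subgroups}

Here $\g/\m$ is an irreducible real $M$-module. For $U(p).2$ it is
$\Lambda^2\C^p$ or $S^2\C^p$. For a decomposition $V=\bigoplus V_i$ it is
$\bigoplus_{i<j}\Hom_{\mathbb F}(V_i,V_j)$, and $M$ permutes these summands
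transitively. Under the subgroup of $M$ preserving every $V_i$ they have
distinct kernels, so they are inequivalent, and they are irreducible. The only
case in which $M_0$ does not suffice for this is that of two real planes. Then
$l\ge3$, and the subgroup induces $O(2)\times O(2)$ on them.

\subsection{Maximality of the tensor product subgroups}

Let $W_1,\dots,W_l$ now be the displayed factors, with $l=2$ for the rows
$H\otimes H'$. Write
\[
 \End(W_i)=\C\oplus L_i\oplus P_i ,
\]
where $L_i$ is the complexified classical algebra. In the unitary case $P_i=0$.
Otherwise $P_i$ consists of the traceless operators that are self-adjoint for
the bilinear form, and it vanishes only for $\spl(2)$. The non-zero spaces among
$L_i,P_i$ will be called \emph{letters}. A letter $X$ is irreducible under the
isometry group of $W_i$ and is not commutative, so $[X,X]=L_i$.

A \emph{word} is a tensor product of letters in some positions with $\C$ in the
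others. Its \emph{length} is the number of letters. Then $\g^\C$ is the sum of
all words of positive length in the unitary case, and of all words with an odd
number of $L$'s otherwise. Its words of length $1$ make up $\m^\C$.

Distinct words have no common $\m$-constituent. Each is irreducible under $\m$,
unless it has the letter $L$ of $\so(4)$. In that case it has two inequivalent
constituents, exchanged by a reflection of that factor, and this reflection lies
in $M$ outside the exceptional case. Hence, if $\h\supsetneq\m$ is an $M$-stable
subalgebra, $\h^\C$ is a sum of words and contains one of length at least $2$.
We show that it contains all words of $\g^\C$.

Each letter has an orthonormal basis of hermitean operators $y_a$, and
$\sum y_a^2$ is a positive scalar by Schur's lemma. We use the identity
\begin{equation}\label{eq:br}
 [x\otimes y,\;x'\otimes y]=[x,x']\otimes y^2 .
\end{equation}
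Take a word in $\h^\C$ with a letter $L_j$ and another letter $X_i$. Apply
\eqref{eq:br} with $x,x'\in X_i$, and sum over the bases of the letters in the
positions other than $i,j$. This shows that $\h^\C$ contains $L_i\otimes y^2$
for every $y\in L_j$. If $\dim W_j\ge3$, we may take
$y=\operatorname{diag}(1,-1,0,\dots,0)$ in a suitable basis, and $y^2$ is not
scalar. Therefore
\begin{equation}\label{eq:two}
 L_i\otimes L_j\subset\h^\C\ \text{ in the unitary case},\qquad
 L_i\otimes P_j\subset\h^\C\ \text{ otherwise}.
\end{equation}

Let $l=2$. Either $\g^\C$ has only one word of length $2$, or it has the two
words $L_1\otimes P_2$ and $P_1\otimes L_2$, each of which yields the other by
\eqref{eq:two}. So $\h=\g$.

Let $l\ge3$. Then $M$ induces all permutations of the factors. If $p\ge3$, then
\eqref{eq:two} holds for all $i\ne j$, and we argue by induction on length. In
the unitary case, the bracket with $L_i\otimes L_j$ appends $L_j$ to a word that
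has a letter in position $i$ and none in position $j$. In the other cases, let
$w$ be a word of $\g^\C$ of length at least $2$.
\begin{itemize}
\item If $w$ has a letter $P_j$, delete it. The shorter word has a letter $L_i$,
and its bracket with $L_i\otimes P_j$ is $w$.
\item Otherwise $w$ consists of at least three $L$'s. Delete $L_j$ and change
another letter $L_i$ to $P_i$. The shorter word lies in $\g^\C$, and its bracket
with $P_i\otimes L_j$ is $w$.
\end{itemize}

If $p=2$, the factors are $\spl(2)$ and the words of $\g^\C$ consist of an odd
number of $L$'s. Apply \eqref{eq:br} with $x=\sigma_1^{\otimes3}$,
$x'=\sigma_2^{\otimes3}$ and $y$ a tensor product of Pauli matrices. Since
$[x,x']=-2i\sigma_3^{\otimes3}$ and $y^2=1$, the algebra $\h^\C$ contains a word
of length $3$, and hence all of them. The bracket with such a word, overlapping
in one position, lengthens any word by $2$. So again $\h=\g$, and
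Theorem~\ref{thm:class} is proved. \qed

\begin{remark}
The tables in Section~8 of \cite{AFG} include two families that are not maximal:
the normalizer of $SU(2)^{\otimes l}$ in $SU(2^l)$ for $l\ge3$, and
$SO(4)\otimes SO(r)$ in $SO(4r)$ for odd $r$. Larger subgroups were exhibited in
Sections 5.1 and 5.2.
\end{remark}

\begin{remark}
The same proof gives the $\Z_2$-primitive subalgebras. Let $G$ be $O(n)$ with
$n$ even, or $SU(n)$ extended by complex conjugation with $n\ge3$. Section~5.1
applies unchanged to a full maximal subgroup of $G$. Conversely, Sections 5.3
and 5.4 show that $N_G(\m)$ is maximal whenever it is full. In the unitary case
it is full in every row. In the orthogonal case it is full exactly when
$N\not\subset SO(n)$. This includes $O(4)\otimes O(r)$ for odd $r$, which
contains the reflection needed in Section~5.4.
\end{remark}

\end{document}
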